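\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\title[Grothendieck-Teichm\"uller symmetries of Fuchsian systems]{Grothendieck-Teichm\"uller symmetries of moduli spaces of Fuchsian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\C}{\mathbb{C}}
\newcommand{\grt}{\mathfrak{grt}_1}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{abstract}
Goldman-Turaev formality isomorphisms for the plane with two punctures correspond to solutions of the Kashiwara-Vergne problem \cite{AKKN, AKKN2}, and the holonomy of the Knizhnik-Zamolodchikov connection is one of them \cite{AN}. Alekseev and Torossian conjectured that the Grothendieck-Teichm\"uller group accounts for all of their ambiguity \cite{AT}. We do not prove this conjecture. We study the corresponding question on moduli spaces of Fuchsian systems, where a formality isomorphism becomes a formal Riemann-Hilbert map.

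On the difference Painlev\'e surfaces of types $E_7$ and $E_8$ we obtain a complete answer. Every polynomial function is, up to a constant, the Hamiltonian of an element of $\grt$. The elements $\sigma_{d-3}$, where $d>2$ runs through the degrees of the Weyl group, already generate all Hamiltonians. In particular, the Grothendieck-Teichm\"uller group maps onto the group of unipotent Poisson automorphisms of the corresponding Kleinian singularity, and on this singularity every formality isomorphism comes from a Drinfeld associator.

We also treat arbitrary rank and arbitrary conjugacy classes of residues. Whenever there is an irreducible system which is not rigid, $\grt$ acts through an infinite dimensional Lie algebra which is not solvable.
\end{abstract}

\maketitle

\section{Hamiltonians and reflections}

This section attaches to each element of the Kashiwara-Vergne Lie algebra a function on moduli spaces of Fuchsian systems, and computes how this function changes under reflection functors. The ground field is $\C$.

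\subsection{The Kashiwara-Vergne Lie algebra}
Let $A=\C\langle x,y\rangle$, let $|A|=A/[A,A]$ be the space of cyclic words, and let $\partial_x,\partial_y: |A|\to A$ be the cyclic derivatives. Denote by $\mathfrak{s}$ the span of those homogeneous $H\in|A|$ of length at least $3$ for which $\partial_xH$ and $\partial_yH$ are Lie polynomials. The \emph{weight} of $H$ is its length minus one. The derivation
$$
u_H: x\mapsto [x,\partial_xH], \qquad y\mapsto[y,\partial_yH]
$$
kills $x+y$, and $H\mapsto u_H$ identifies $\mathfrak{s}$ with the Lie algebra of special derivations of degree at least $2$. The commutator of derivations becomes the necklace bracket $[H,H']=u_H(H')$ of the Kirillov-Kostant-Souriau (KKS) Poisson structure \cite{Dr}. Since $|\partial_xH|=|\partial_yH|=0$, elements of $\mathfrak{s}$ are invariant under adding scalars to $x$ and $y$.

Call a cyclic word \emph{mixed} if it contains both letters. Elements of $\mathfrak{s}$ are combinations of mixed words. For a mixed word $w$, let $\mu(w)$ be the sum, over all pairs of equal cyclically adjacent letters, of the word obtained by replacing the pair by a single letter. Then $\mu(H)$ is the divergence of $u_H$ in the sense of \cite{AT}. The elements $g_k=|(x+y)^k-x^k-y^k|$ satisfy $g_1=0$ and $\mu(g_k)=kg_{k-1}$ for $k\geq 2$. Hence
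\begin{equation}\label{gk}
e^{t\mu}g_k=|(x+y+t)^k-(x+t)^k-(y+t)^k+t^k|.
\end{equation}

The Lie subalgebra $\mathfrak{k}\subset\mathfrak{s}$ is spanned by the elements $H$ of weight $n\geq 2$ such that
\begin{equation}\label{KV}
\mu(H-c\,g_{n+1})=0
\end{equation}
for some $c\in\C$. It is the part of degree at least $2$ of the Kashiwara-Vergne Lie algebra $\mathfrak{krv}_2$. We use the following results of \cite[Section 4]{AT}.
\begin{itemize}
\item If $n$ is even, then $c=0$.
\item The graded Grothendieck-Teichm\"uller Lie algebra $\grt$ embeds in $\mathfrak{k}$.
\item For every odd $n\geq3$ there is an element $\sigma_n\in\grt$ of weight $n$ with $c=1$.
\end{itemize}
We fix any choice of the $\sigma_n$. Lie algebras are not completed until Section \ref{formality}.

\subsection{Star-shaped quivers}
Let $Q$ be a graph with a central vertex $*$ and three legs $i=0,1,2$. The vertices on leg $i$ are $[i,1],\dots,[i,\ell_i-1]$, where $\ell_i\geq 2$, and we put $[i,0]=*$. The root lattice of $Q$ has a basis $e_v$ indexed by the vertices and carries the symmetric Cartan form $(\cdot,\cdot)$. The reflections $s_v$ act on it, and also on linear functions $\lambda$ on it. We write $\lambda_v=\lambda(e_v)$.

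Consider finite dimensional vector spaces $V_v$ with dimension vector $\alpha$, and maps
$$
a_{ij}:V_{[i,j-1]}\to V_{[i,j]},\qquad b_{ij}:V_{[i,j]}\to V_{[i,j-1]}.
$$
Such collections of maps form a symplectic vector space $\Rep(\alpha)$. The group $G=\prod_v {\rm GL}(V_v)/\C^*$ acts on it with moment map $\mathfrak{m}$. The equation $\mathfrak{m}=\lambda$ reads
$$
-\sum_i b_{i1}a_{i1}=\lambda_*,\qquad a_{ij}b_{ij}-b_{i,j+1}a_{i,j+1}=\lambda_{[i,j]},
$$
where $V_{[i,\ell_i]}=0$. Its solutions are the modules over the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH}. We denote by $\mathcal{M}(\lambda,\alpha)=\mathfrak{m}^{-1}(\lambda)/\!/G$ the corresponding affine Poisson variety.

The operators $A_i=b_{i1}a_{i1}$ on $V_*$ define the Fuchsian system
$$
d+\frac{1}{2\pi i}\big(A_1\,d\log z+A_2\,d\log(z-1)\big).
$$
Up to adding scalars to the residues, every irreducible Fuchsian system with poles at $0,1,\infty$ arises in this way from a simple module. The data $Q$, $\lambda$, $\alpha$ can be chosen to depend only on the conjugacy classes of the three residues \cite{CB2}.

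For $1\leq k\leq\ell_i$ put
$$
\xi_{ik}=\lambda_{[i,1]}+\dots+\lambda_{[i,k-1]},\qquad m_{ik}=\alpha_{[i,k-1]}-\alpha_{[i,k]},
$$
so that $\xi_{i1}=0$. The operators $ab$ and $ba$ have the same non-zero eigenvalues. Induction along a leg therefore gives, for every polynomial $f$,
\begin{equation}\label{spec}
\Tr f(A_i)=\sum_k m_{ik}f(\xi_{ik}).
\end{equation}

For $H\in|A|$ and a module $V$ we write $H(V)=\Tr H(A_1,A_2)$. Up to a common sign, $A_1$ and $A_2$ are the moment maps for the action of ${\rm GL}(V_*)$ on two different pairs of arrows. We choose the sign of the symplectic form so that $(A_1,A_2)$ is a Poisson map for the KKS structure. Taking traces then defines a Lie algebra homomorphism
\begin{equation}\label{hom}
\grt\subset\mathfrak{s}\longrightarrow\C[\mathcal{M}(\lambda,\alpha)]/\C .
\end{equation}

\subsection{Reflection functors}
Let $v$ be a vertex with $\lambda_v\neq0$, and let $U$ be the direct sum of the spaces at the neighbours of $v$. Write the relation at $v$ as $\pi\iota=\lambda_v$. Here $\iota:V_v\to U$ collects the outgoing maps, and $\pi:U\to V_v$ collects the incoming maps with their signs. Replace $V_v$ by $\ker\pi$, replace $\iota$ by the inclusion $\iota'$, and replace $\pi$ by the map $\pi'$ defined by
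\begin{equation}\label{refl}
\iota'\pi'=\iota\pi-\lambda_v .
\end{equation}
This construction is an equivalence $R_v$ from $\Pi^\lambda$-modules to $\Pi^{s_v\lambda}$-modules, and it acts by $s_v$ on dimension vectors \cite[Theorem 5.1]{CBH}.

Let $H\in\mathfrak{k}$ be of weight $n$, let $c$ be as in \eqref{KV}, and put $F(t)=ct^{n+1}$. This is an even polynomial. Define
$$
T(\lambda,\alpha)=\sum_{i=0}^2\ \sum_{1\leq j<k\leq\ell_i}m_{ik}F(\xi_{ik}-\xi_{ij}),\qquad K(V)=H(V)+T(\lambda,\alpha).
$$
The function $K$ is additive on direct sums.

\begin{Prop}\label{reflection}
If $\lambda_v\neq0$ and $V$ is a $\Pi^\lambda$-module of dimension $\alpha$, then
$$
K(R_vV)=K(V)-(\alpha,e_v)F(\lambda_v).
$$
\end{Prop}

\begin{proof}
First let $v=[i,j]$. By \eqref{refl}, the operators $A_1$ and $A_2$ change at most by scalars, so $H(R_vV)=H(V)$. The reflection exchanges the pairs $(\xi_{ij},m_{ij})$ and $(\xi_{i,j+1},m_{i,j+1})$, up to a common shift of all $\xi_{ik}$ when $j=1$. Hence $T$ increases by $(m_{ij}-m_{i,j+1})F(\lambda_v)=-(\alpha,e_v)F(\lambda_v)$.

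Now let $v=*$ and $t=\lambda_*$. Equation \eqref{refl} becomes $a'_{i1}b'_{j1}=a_{i1}b_{j1}+t\delta_{ij}$. Therefore, with indices read cyclically,
$$
\Tr(A'_{i_1}\cdots A'_{i_k})=\Tr\prod_{r=1}^k\big(a_{i_r1}b_{i_{r+1}1}+t\,\delta_{i_ri_{r+1}}\big).
$$
For a mixed word, the coefficient of $t^j$ is the sum over all ways of merging $j$ pairs of equal adjacent letters. This sum is $\mu^j/j!$, so $H(R_*V)=(e^{t\mu}H)(V)$.

By \eqref{KV} we have $(e^{t\mu}-1)H=c\,(e^{t\mu}-1)g_{n+1}$. Using \eqref{gk}, the relation $A_1+A_2=-t-A_0$ and the evenness of $F$, we obtain
$$
H(R_*V)-H(V)=\alpha_*F(t)-\sum_{i=0}^2\Tr\big(F(A_i+t)-F(A_i)\big).
$$
For $k\geq2$ the reflection adds $t$ to $\xi_{ik}$ and fixes $m_{ik}$. By \eqref{spec}, $T$ increases by
$$
\sum_{i=0}^2\Tr\big(F(A_i+t)-F(A_i)\big)-\sum_{i=0}^2m_{i1}F(t).
$$
The sum of the two changes is $(\alpha_*-\sum_im_{i1})F(t)=-(\alpha,e_*)F(t)$.
\end{proof}

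\begin{Rem}
The functor $R_*$ is the additive form of Katz's middle convolution \cite{Katz, CB2}, and $\mu$ is a cyclic version of the reduced coaction of \cite{ANR}. Deligne and Terasoma related multiplicative convolution to the double shuffle equations, see \cite{Mar}. In \cite{KM} the Kashiwara-Vergne equations are identified with the double shuffle equations in which one factor of the harmonic product has depth one.
\end{Rem}

\section{The surfaces of types $E_7$ and $E_8$}

Suppose that $(\ell_0,\ell_1,\ell_2)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Then $Q$ is the extended Dynkin diagram of type $E_6$, $E_7$ or $E_8$. Let $\delta$ be its minimal imaginary root, and put $\mathfrak{h}=\{\lambda:\lambda(\delta)=0\}$. For $\lambda\in\mathfrak{h}$ the variety $X_\lambda=\mathcal{M}(\lambda,\delta)$ is a surface. It parametrizes Fuchsian systems of rank $3$, $4$ or $6$, and it is a phase space of a difference Painlev\'e equation \cite{Boalch}. Our main theorem is the following.

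\begin{Thm}\label{main}
In types $E_7$ and $E_8$, the homomorphism $\grt\to\C[X_\lambda]/\C$ is surjective for every $\lambda\in\mathfrak{h}$. Its target is generated as a Lie algebra by the images of
\begin{align*}
&\sigma_3,\ \sigma_5,\ \sigma_7,\ \sigma_9,\ \sigma_{11},\ \sigma_{15} &&\text{in type }E_7,\\
&\sigma_5,\ \sigma_9,\ \sigma_{11},\ \sigma_{15},\ \sigma_{17},\ \sigma_{21},\ \sigma_{27} &&\text{in type }E_8.
\end{align*}
For $\lambda=0$ these sets of generators are minimal.
\end{Thm}

The proof needs no explicit formula for the $\sigma_n$. We compute their values at the singular points of the surfaces $X_\lambda$, where all Poisson brackets vanish.

\subsection{The family of surfaces}\label{family}
Let $S=\C[\mathfrak{h}]$ and $B=\C[\mathfrak{m}^{-1}(\mathfrak{h})]^G$, with $\mathfrak{m}^{-1}(\mathfrak{h})\subset\Rep(\delta)$. Give the maps $a_{ij}$, $b_{ij}$ degree $1/2$. Then $B$ is a graded Poisson algebra over $S$ with bracket of degree $-1$. Its specialization at $\lambda$ is $\C[X_\lambda]$.

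By \cite[Section 8]{CBH}, the graded algebra $\bar B=B/S_+B$ is isomorphic to $\C[u,v]^\Gamma$ with $\deg u=\deg v=1/2$. Here $\Gamma\subset{\rm SL}_2(\C)$ is the binary tetrahedral, octahedral or icosahedral group. The bracket on $\bar B$ is non-zero because $X_0$ is generically symplectic. It lifts to $\C^2\setminus\{0\}$ and extends to $\C^2$, so by its degree it is a constant multiple of the standard bracket.

By a theorem of Alev and Lambre \cite{AL}, $\bar B/\{\bar B,\bar B\}$ is isomorphic, as a graded space, to the Jacobi algebra of the singularity $\C^2/\Gamma$. It is therefore one-dimensional in the degrees $d-2$, where $d$ is a degree of the finite Weyl group $W$, and zero in all other degrees. The sets of degrees of $W$ are
$$
D=\{2,6,8,10,12,14,18\}\ \text{ for }E_7,\qquad D=\{2,8,12,14,18,20,24,30\}\ \text{ for }E_8.
$$
The largest degree is the Coxeter number $h$.

For the rest of this section the type is $E_7$ or $E_8$. Choose a vertex $o$ with $\delta_o=1$. The $e_v$ with $v\neq o$ are the simple roots of a finite root system $\Delta$ with highest root $\varphi=\delta-e_o$. We regard roots as linear functions on $\mathfrak{h}$.

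\subsection{Values at singular points}
Call $\lambda\in\mathfrak{h}$ \emph{generic for} a positive root $\alpha\in\Delta$ if $\alpha$ is the only positive root of $\Delta$ which vanishes at $\lambda$. In the next lemma $H$, $F$ and $K$ are as in Proposition \ref{reflection}, and the module $M$ does not depend on $H$.

\begin{Lem}\label{values}
Let $\lambda$ be generic for $\alpha$. There is a $\Pi^\lambda$-module $M$ of dimension $\delta$ such that every element of $\{B,B\}$ vanishes at $M$, and
\begin{equation}\label{value}
K(M)=\frac12\sum_{\beta\in\Delta^+}(\alpha,\beta)^2F(\lambda(\beta)).
\end{equation}
\end{Lem}

\begin{proof}
If $\lambda_v=0$, let $L_v$ be the one-dimensional module at the vertex $v$. It has no self-extensions, and the definitions give $H(L_v)=T(\lambda,e_v)=0$.

We first construct a module $V$ of dimension $\alpha$ with $\Ext^1(V,V)=0$ and
\begin{equation}\label{rigid}
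K(V)=\frac12\sum_{\beta\in\Delta^+}(\alpha,\beta)F(\lambda(\beta)).
\end{equation}
The reflection $s_v$ permutes $\Delta^+\setminus\{e_v\}$. So when $(\lambda,\alpha)$ is replaced by $(s_v\lambda,s_v\alpha)$, the right hand side changes by $-(\alpha,e_v)F(\lambda_v)$.

For $\alpha=e_v$ take $V=L_v$. In this case the terms for $\beta$ and $s_v\beta$ cancel, and the term for $\beta=e_v$ is zero. If $\alpha$ is not simple, choose $v$ such that $s_v\alpha$ is a positive root of smaller height. Then $\lambda_v\neq0$, and $s_v\lambda$ is generic for $s_v\alpha$. Apply $R_v$ to the module given by induction on the height. By Proposition \ref{reflection} the result satisfies \eqref{rigid}.

For $\alpha=\varphi$ we have $\lambda_o=0$, and we put $M=V\oplus L_o$. Since $(\varphi,\beta)\in\{0,1\}$ for positive roots $\beta\neq\varphi$, and $F(\lambda(\varphi))=0$, equation \eqref{rigid} gives \eqref{value}.

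For $\alpha\neq\varphi$ choose $v$ such that $s_v\alpha$ has greater height. Again $\lambda_v\neq0$, and we obtain $M$ by applying $R_v$ and using descending induction. The left hand side of \eqref{value} is unchanged because $(\delta,e_v)=0$. The right hand side is invariant under the simultaneous action of $W$ on $\lambda$ and $\alpha$.

In all cases $M=M'\oplus M''$, where neither summand has self-extensions. Let $f$ be an invariant polynomial on $\Rep(\delta)$. Its Hamiltonian vector field preserves $\mathfrak{m}$. Its value at $M$ is fixed by the stabilizer of $M$, so it is block diagonal. It thus defines first order deformations of the $\Pi^\lambda$-modules $M'$ and $M''$, and both are trivial. Hence the vector is tangent to the orbit of $M$, and $\{f,f'\}(M)=0$ for every invariant $f'$.
\end{proof}

\begin{Rem}
Formula \eqref{rigid} is an infinitesimal counterpart of the products of Gamma functions in the connection formulas for rigid equations, see \cite{Oshima}.
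\end{Rem}

\subsection{Power sums of roots}
For even $d$, let $\eta_d$ be the derivation of $S$ which acts on linear functions $\gamma$ by
$$
\eta_d(\gamma)=\frac{1}{d-1}\sum_{\beta\in\Delta^+}(\gamma,\beta)\,\beta^{d-1}.
$$
It is $W$-invariant. For a root $\alpha$ the polynomial $\eta_d(\alpha)$ is therefore divisible by $\alpha$. Differentiating it along the coroot of $\alpha$ shows that
\begin{equation}\label{eta}
\eta_d(\alpha)\equiv\frac{\alpha}{2}\sum_{\beta\in\Delta^+}(\alpha,\beta)^2\beta^{d-2}\pmod{\alpha^2S}.
\end{equation}
Note also that $\eta_2(\gamma)=h\gamma$.

\begin{Lem}\label{independent}
The derivations $\eta_d$ with $d\in D$ are linearly independent over $S$.
\end{Lem}

\begin{proof}
Evaluate at the point $\rho\in\mathfrak{h}$ for which $\rho(\beta)$ is the height of $\beta$. It suffices to show that the vectors
$$
r_m=\sum_{\beta\in\Delta^+}\rho(\beta)^m\beta,\qquad m+1\in D,
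$$
are linearly independent in the root lattice modulo the prime $p=h+1$.

The homomorphisms from the root lattice to $\mathbb{F}_p$ which vanish on no root form a single $W$-orbit. Indeed, lift such a homomorphism to a coweight, and move it into the $p$-fold dilation of the fundamental alcove. Its affine coordinates $k_v$ are positive integers with $\sum_v\delta_vk_v=h+1$, while $\sum_v\delta_v=h$. So all $k_v$ equal $1$, except that $k_v=2$ at one vertex with $\delta_v=1$. The extended affine Weyl group permutes these vertices transitively.

In particular, if $\zeta$ generates $\mathbb{F}_p^*$, then $\zeta\rho\equiv\rho\circ w$ for some $w\in W$. Since $m$ is odd, $2r_m$ is a sum over all roots, and so $w^{-1}r_m\equiv\zeta^mr_m$. These eigenvalues are distinct. It remains to check that $r_m\not\equiv0$.

In type $E_7$, consider the simple root whose removal leaves $E_6$. It occurs in $27$ positive roots, always with coefficient $1$. Their heights are $1,\dots,17$; $5,\dots,13$; and $9$. Cancelling $k^m$ against $(p-k)^m$, we find that its coefficient in $r_m$ is
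$$
1+5^m+9^m\equiv15,\,7,\,2,\,3,\,12,\,5,\,3\pmod{19}
$$
for $m=1,5,7,9,11,13,17$.

In type $E_8$, consider the simple root whose removal leaves $E_7$. It occurs twice in $\varphi$, which has height $29$. It occurs once in $56$ further roots, of heights $1,\dots,28$; $6,\dots,23$; and $10,\dots,19$. Its coefficient in $r_m$ is
$$
1-2^m+6^m+7^m+10^m+11^m\equiv2,\,2,\,26,\,17,\,20,\,14,\,24,\,3\pmod{31}
$$
for $m=1,7,11,13,17,19,23,29$.
\end{proof}

We need one more result on root systems.

\begin{Thm}[Solomon-Terao \cite{ST}]\label{double}
The derivations $\eta$ of $S$ such that $\eta(\alpha)\in\alpha^2S$ for all roots $\alpha$ form a free $S$-module. It has a basis of derivations whose coefficients are homogeneous polynomials of degree $h$.
\end{Thm}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
For $d\in D$ with $d>2$, let $K_d\in B$ be the function $K$ attached to $H=\sigma_{d-3}$. Here $F(t)=t^{d-2}$. The function $K_d$ is homogeneous of degree $d-2$, and it differs from the trace of $\sigma_{d-3}$ by an element of $S$. We show by induction on $d$ that its image in $\bar B/\{\bar B,\bar B\}$ is non-zero.

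By the induction hypothesis and the description of $\bar B/\{\bar B,\bar B\}$, the $S$-module $B/\{B,B\}$ is generated in degrees less than $d-2$ by $1$ and the $K_e$ with $e<d$. Suppose that the image of $K_d$ lies in $\{\bar B,\bar B\}$. Then there are $t_e\in S$, homogeneous of degree $d-e$, such that
$$
K_d-t_2-\sum_{e\in D,\ 2<e<d}t_eK_e\ \in\ \{B,B\}.
$$
Consider the derivation
$$
\eta=\eta_d-\frac{t_2}{h}\,\eta_2-\sum_{e\in D,\ 2<e<d}t_e\,\eta_e .
$$
Let $\alpha$ be a positive root, and evaluate the relation above at the modules $M$ of Lemma \ref{values}. By \eqref{value} and \eqref{eta}, the polynomial $\eta(\alpha)/\alpha$ vanishes at all $\lambda$ which are generic for $\alpha$. Hence $\eta(\alpha)\in\alpha^2S$.

The coefficients of $\eta$ have degree $d-1<h$. By Theorem \ref{double}, $\eta=0$. This contradicts Lemma \ref{independent} and completes the induction.

The Lie algebra $\bar B/\C$ is positively graded by degree minus one. We have shown that the $\sigma_{d-3}$ map to a basis of its abelianization. So they form a minimal set of generators.

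Let $\mathfrak{g}\subset B$ be the Lie algebra over $\C$ generated by the traces of the $\sigma_{d-3}$. Then $B=\C+\mathfrak{g}+S_+B$, and induction on the degree gives
\begin{equation}\label{overS}
B=S+S\,\mathfrak{g}.
\end{equation}
Specializing at $\lambda$ proves the theorem.
\end{proof}

\begin{Rem}
The closest earlier result known to us is for four punctures and type $D_4$. There Cantat and Loray showed that the Galois groupoid of the Painlev\'e VI equation is the full symplectic pseudogroup, outside the Picard parameters \cite{CL}. They use the braid group action. For three punctures the pure mapping class group is trivial, and in Theorem \ref{main} its role is taken by $\grt$. The formal Riemann-Hilbert map for the quivers of this section was studied in \cite{EOR}.
\end{Rem}

\begin{Rem}
Theorem \ref{main} fails in type $E_6$ for $\lambda=0$. The algebra $\bar B$ then contains an element of degree $3$, whereas $\mathfrak{s}$ is zero in weight $2$.
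\end{Rem}

\section{Arbitrary conjugacy classes}

In this section the legs of $Q$ have arbitrary lengths. An irreducible system is \emph{rigid} if its moduli space is a point, and in that case \eqref{hom} is zero. We show that the image is large in all other cases.

\begin{Thm}\label{general}
Suppose that $\Pi^\lambda$ has a simple module of dimension $\alpha$, and that $\mathcal{M}(\lambda,\alpha)$ is not a point. Then the image of $\grt$ in $\C[\mathcal{M}(\lambda,\alpha)]/\C$ is infinite dimensional and not solvable.
\end{Thm}

\subsection{Kleinian singularities}

\begin{Lem}\label{klein}
In each of the types $E_6$, $E_7$, $E_8$, the image $\bar{\mathfrak{g}}$ of $\grt$ in $\C[X_0]=\C[u,v]^\Gamma$ is not solvable.
\end{Lem}

\begin{proof}
Two non-constant binary forms Poisson commute if and only if a power of one is proportional to a power of the other.

We first show that $\bar{\mathfrak{g}}$ is not abelian. In types $E_7$ and $E_8$ this follows from Theorem \ref{main}. For $E_6$ we use the fact that $\mathfrak{k}$ is one-dimensional in weights $3$ and $5$, see \cite{NW}. Put $C=[x,y]$ and
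$$
H_3=|C^2|,\qquad H_5=|[x,C]^2+[y,C]^2+[x+y,C]^2|.
$$
Expanding gives $\mu(H_3)=-\frac23g_3$ and $\mu(H_5)=\frac45g_5$. So $H_3$ and $H_5$ are non-zero multiples of $\sigma_3$ and $\sigma_5$.

A pair of $3\times3$ matrices with $x$, $y$ and $x+y$ nilpotent defines a point of $X_0$, by choosing an invariant flag for each of the three matrices. For $x=E_{12}+E_{23}$ and $y=E_{21}-E_{32}$ we get $C={\rm diag}(1,-2,1)$. Hence $H_3$ is a non-zero function.

Next let $\omega$ be a primitive cube root of unity, let $P={\rm diag}(1,\omega,\omega^2)$, and let $P'$ be a cyclic permutation matrix. Then $(sP+tP')^3=s^3+t^3$, so $x=P-P'$ and $y=\omega P-\omega^2P'$ define a point of $X_0$. At this point $C$ is a non-zero multiple of $PP'$, and $H_3=0$. On the other hand $H_5=-6\Tr([P,C][P',C])\neq0$, because the product is a non-zero scalar matrix. Thus $H_3$ and $H_5$ have different zero sets, and they do not commute.

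Suppose now that $\bar{\mathfrak{g}}$ is solvable. Choose a non-zero form $a$, of degree $N$ in $u,v$, in the last non-zero term of its derived series. For every form $f\in\bar{\mathfrak{g}}$, the form $b=\{a,f\}$ commutes with $a$. So $b$ is constant on each component of the smooth curve $a=1$.

On such a component $df$ is a constant multiple of
$$
u\,dv-v\,du=a(1,t)^{-2/N}dt,\qquad t=v/u,
$$
and the constant is zero only if $b$ is. Every $\Gamma$-orbit in $\mathbb{P}^1$ has at least four points, so the zeros of $a$ have multiplicity at most $N/4$. Near a zero $t_0$ of $a$, which we may take to be finite, the $1$-form above is $O(|t-t_0|^{-1/2})\,dt$. Hence $f$ is bounded on the component, and therefore constant.

It follows that $b$ vanishes on $a=1$, and by homogeneity $b=0$. All forms in $\bar{\mathfrak{g}}$ thus commute with $a$, and hence with each other. This is a contradiction.
\end{proof}

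\subsection{The fundamental region}
Suppose that $\alpha\neq0$ is a dimension vector with $(\alpha,e_v)\leq0$ for all $v$, and put $N=\alpha_*$. These inequalities say that
\begin{equation}\label{fund}
m_{i1}\geq m_{i2}\geq\dots\geq m_{i\ell_i}\geq0,\qquad m_{01}+m_{11}+m_{21}\leq N.
\end{equation}
In particular $\alpha$ decreases strictly along each leg until it reaches zero, and $\alpha_{[i,j]}\geq N-jm_{i1}$.

\begin{Lem}\label{contains}
For such $\alpha$ there is an extended Dynkin subdiagram of $Q$ whose minimal imaginary root satisfies $\delta\leq\alpha$.
\end{Lem}

\begin{proof}
Let $1\leq a\leq b\leq c$ be the numbers $m_{i1}$. If $N>2c$, then $\alpha_{[i,2]}\geq1$ on all legs, and type $E_6$ works.

Otherwise $a+b\leq N/2$. If $N>3b$, then $\alpha_{[i,3]}\geq1$ on the legs of $a$ and $b$. On the third leg $\alpha_{[i,1]}=N-c\geq2$. So type $E_7$ works.

In the remaining case $b\geq N/3$ and $a\leq N/6$. On the leg of $a$ we have $\alpha_{[i,5]}\geq1$. On the leg of $b$ we have $\alpha_{[i,1]}\geq N/2+a\geq4$ and $\alpha_{[i,2]}\geq2a\geq2$. On the leg of $c$ we have $\alpha_{[i,1]}\geq a+b\geq3$. So type $E_8$ works.
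\end{proof}

Put $p(\beta)=1-\frac12(\beta,\beta)$. We use three results of Crawley-Boevey \cite[Theorems 1.1, 1.2 and 8.1]{CB1}.
\begin{enumerate}
\item The moment map on $\Rep(\alpha)$ is flat if $p(\alpha)\geq\sum p(\beta_t)$ for every decomposition $\alpha=\sum\beta_t$ into positive roots.
\item If $\Pi^\lambda$ has a simple module of dimension $\alpha$, then $p(\alpha)>\sum p(\beta_t)$ for every non-trivial decomposition into positive roots with $\lambda(\beta_t)=0$.
\item Let $\alpha$ have connected support and $(\alpha,e_v)\leq0$ for all $v$. Then $p(\alpha)>\sum p(\beta_t)$ for all non-trivial decompositions into positive roots, unless one of the following holds on the support of $\alpha$.
\begin{enumerate}
\item The support is extended Dynkin, and $\alpha=m\delta$ with $m\geq2$.
\item There is a separating edge with $\alpha=1$ at both ends.
\item A separating edge joins a vertex $j$ with $\alpha_j=1$ to an extending vertex $o$ of an extended Dynkin diagram. This diagram is the whole of one side, and $\alpha$ restricts to $m\delta$ on it, with $m\geq2$.
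\end{enumerate}
\end{enumerate}

\begin{Lem}\label{flat}
If $\alpha$ satisfies \eqref{fund} and is the dimension of a simple $\Pi^\lambda$-module, then the moment map on $\Rep(\alpha)$ is flat.
\end{Lem}

\begin{proof}
By (1) it suffices to examine the exceptions in (3). Case (a) contradicts (2). Case (b) is impossible because $\alpha$ decreases strictly along the legs.

For the same reason, in case (c) we have $\alpha=m\delta+e_j$, and then $p(\alpha)=m=\alpha_o$. Let $\beta\leq\alpha$ be a positive root. If $\beta=\gamma+e_j$, then $p(\beta)=\gamma_o-\frac12(\gamma,\gamma)\leq\beta_o$. If $\beta_j=0$, then either $p(\beta)=0$, or $\beta$ is a multiple of $\delta$ and $p(\beta)=1\leq\beta_o$. So (1) applies.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
Let $I(\lambda,\alpha)\subset\grt$ be the ideal of elements which are constant on $\mathcal{M}(\lambda,\alpha)$. By Proposition \ref{reflection}, $I(s_v\lambda,s_v\alpha)=I(\lambda,\alpha)$ whenever $\lambda_v\neq0$. Since $R_v$ is an equivalence, the pair $(s_v\lambda,s_v\alpha)$ again satisfies the hypotheses of the theorem.

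Suppose that $\lambda_v=0$. We have $\alpha\neq e_v$, because the moduli space is not a point. In a simple module the map $\iota$ at $v$ is then injective, $\pi$ is surjective, and $\pi\iota=0$. This gives $(\alpha,e_v)\leq0$. So whenever $(\alpha,e_v)>0$ we can reflect at $v$ and decrease $\alpha$. We may therefore assume that \eqref{fund} holds.

Let $H\in I(\lambda,\alpha)$, and write $H=\sum_{k\leq r}H^{(k)}$ with $H^{(k)}$ of length $k$. We claim that $H^{(r)}$ vanishes on $\mathfrak{m}^{-1}(0)$. If $\kappa$ is the value of $H$, then rescaling gives
$$
\sum_kt^{r-k}H^{(k)}=\kappa\,t^r\quad\text{on }\mathfrak{m}^{-1}(t\lambda),\qquad t\neq0.
$$
By Lemma \ref{flat} the family $\mathfrak{m}^{-1}(t\lambda)$ is flat over the $t$-line. So the identity also holds at $t=0$, which proves the claim.

Choose $\delta\leq\alpha$ as in Lemma \ref{contains}. Adding one-dimensional modules $L_v$ turns a $\Pi^0$-module of dimension $\delta$ into one of dimension $\alpha$, and does not change the value of $H^{(r)}$. Hence the top weight component of every element of $I(\lambda,\alpha)$ lies in the kernel of $\grt\to\bar{\mathfrak{g}}$.

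The terms of the derived series of $\grt$ are graded. If one of them were contained in $I(\lambda,\alpha)$, it would map to zero in $\bar{\mathfrak{g}}$, contrary to Lemma \ref{klein}. So $\grt/I(\lambda,\alpha)$ is not solvable.

Finally, $\bar{\mathfrak{g}}$ is positively graded and not nilpotent, so it is infinite dimensional. Homogeneous lifts of a homogeneous basis of $\bar{\mathfrak{g}}$ are linearly independent modulo $I(\lambda,\alpha)$.
\end{proof}

\section{Relation to Goldman-Turaev formality and associators}\label{formality}

We now translate Theorem \ref{main} into a statement about formality isomorphisms. Let $\gamma_0,\gamma_1$ be the standard generators of $\pi_1(\C\setminus\{0,1\})$. A \emph{special expansion} is a homomorphism $\varrho$ from this group to the group-like elements of $\C\langle\!\langle x,y\rangle\!\rangle$ such that $\varrho(\gamma_0)$ and $\varrho(\gamma_1)$ are conjugate to $e^x$ and $e^y$ by group-like elements, and $\varrho(\gamma_0\gamma_1)=e^{x+y}$.

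Every special expansion identifies the completed Goldman Lie algebra with the necklace Lie algebra. Those which come from solutions of the Kashiwara-Vergne problem also respect the cobracket \cite{Mas, AKKN}. Each Drinfeld associator $\Phi$ defines such an expansion $\varrho_\Phi$, equivariantly for the action of the Grothendieck-Teichm\"uller group ${\rm GRT}_1$ \cite{AET}. For the Knizhnik-Zamolodchikov associator one obtains the holonomy map on free loops \cite{AN}.

Let $\widehat{\mathcal{O}}$ be the degree completion of $\C[X_0]$. Denote by ${\rm Aut}_1(\widehat{\mathcal{O}})$ the group of its Poisson automorphisms which preserve the degree filtration and act trivially on the associated graded.

\begin{Thm}\label{associators}
Let the type be $E_7$ or $E_8$.
\begin{enumerate}
\item The homomorphism ${\rm GRT}_1(\C)\to{\rm Aut}_1(\widehat{\mathcal{O}})$ is surjective.
\item For every special expansion $\varrho$ there is an associator $\Phi$ such that
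$$
\Tr\varrho(\gamma)(A_1,A_2)=\Tr\varrho_\Phi(\gamma)(A_1,A_2)\quad\text{in }\widehat{\mathcal{O}}
$$
for all loops $\gamma$.
\end{enumerate}
\end{Thm}

\begin{proof}
The logarithm of an element of ${\rm Aut}_1(\widehat{\mathcal{O}})$ is a series of homogeneous Poisson derivations of positive degree. Each of them lifts to $\C^2\setminus\{0\}$ and extends to a $\Gamma$-invariant symplectic vector field on $\C^2$. It therefore has a homogeneous $\Gamma$-invariant Hamiltonian. By Theorem \ref{main}, this Hamiltonian comes from a homogeneous element of $\grt$. The exponential of the sum of these elements is the required preimage.

Two special expansions differ by a special automorphism of $\C\langle\!\langle x,y\rangle\!\rangle$. Up to conjugation by a power of $e^{x+y}$, such an automorphism is $\exp(u_H)$ with $H$ in the completion of $\mathfrak{s}$. It acts on traces by $\exp\{\Tr H,\cdot\}\in{\rm Aut}_1(\widehat{\mathcal{O}})$. Apply this to $\varrho$ and the expansion of the Knizhnik-Zamolodchikov associator, and use the first statement.
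\end{proof}

\begin{Rem}
The conjecture of Alekseev and Torossian states that $\mathfrak{k}=\grt$. It has been verified up to weight $29$ \cite{NW}. The Lie algebra $\grt$ is now known to be free on the $\sigma_n$ \cite{OAI, Wil}, a fact which we have not used.

Equation \eqref{overS} shows that on the families of types $E_7$ and $E_8$ every element of $\mathfrak{k}$ is, modulo $S$, a Lie polynomial in the $\sigma_n$ with coefficients in $S$. This falls short of the conjecture, even on these families, because the conjecture asks for coefficients which do not depend on the eigenvalues of the residues.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AET} A. Alekseev, B. Enriquez, C. Torossian, Drinfeld associators, braid groups and explicit solutions of the Kashiwara-Vergne equations, Publ. Math. IH\'ES 112 (2010), 143--189.

\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, The Goldman-Turaev Lie bialgebra in genus zero and the Kashiwara-Vergne problem, Adv. Math. 326 (2018), 1--53.

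\bibitem{AKKN2} A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, Goldman-Turaev formality implies Kashiwara-Vergne, Quantum Topol. 11 (2020), 657--689.

\bibitem{AN} A. Alekseev, F. Naef, Goldman-Turaev formality from the Knizhnik-Zamolodchikov connection, C. R. Math. Acad. Sci. Paris 355 (2017), 1138--1147.

\bibitem{ANR} A. Alekseev, F. Naef, M. Ren, Poisson brackets and coaction maps of regularized holonomies of the KZ equation, arXiv:2409.08894.

\bibitem{AT} A. Alekseev, C. Torossian, The Kashiwara-Vergne conjecture and Drinfeld's associators, Ann. of Math. 175 (2012), 415--463.

\bibitem{AL} J. Alev, T. Lambre, Comparaison de l'homologie de Hochschild et de l'homologie de Poisson pour une d\'eformation des surfaces de Klein, in: Algebra and operator theory (Tashkent, 1997), Kluwer, 1998, 25--38.

\bibitem{Boalch} P. Boalch, Quivers and difference Painlev\'e equations, CRM Proc. Lecture Notes 47 (2009), 25--51.

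\bibitem{CL} S. Cantat, F. Loray, Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation, Ann. Inst. Fourier 59 (2009), 2927--2978.

\bibitem{CB1} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001), 257--293.

\bibitem{CB2} W. Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, Duke Math. J. 118 (2003), 339--352.

\bibitem{CBH} W. Crawley-Boevey, M. P. Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998), 605--635.

\bibitem{Dr} V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with ${\rm Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$, Leningrad Math. J. 2 (1991), 829--860.

\bibitem{EOR} P. Etingof, A. Oblomkov, E. Rains, Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces, Adv. Math. 212 (2007), 749--796.

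\bibitem{Katz} N. Katz, Rigid local systems, Ann. of Math. Studies 139, Princeton University Press, 1996.

\bibitem{KM} H. Kawamura, T. Maesaka, Kashiwara-Vergne relation for multiple zeta values, arXiv:2611.37319.

\bibitem{Mar} N. Markarian, Multiplicative convolution and double shuffle relations, arXiv:2604.26357.

\bibitem{Mas} G. Massuyeau, Formal descriptions of Turaev's loop operations, Quantum Topol. 9 (2018), 39--117.

\bibitem{NW} F. Naef, T. Willwacher, Numerical computation of linearized KV and the Deligne-Drinfeld and Broadhurst-Kreimer conjectures, arXiv:2508.08081.

\bibitem{OAI} OpenAI, The Deligne-Drinfeld conjecture, preprint, 2026, github.com/openai/math.

\bibitem{Oshima} T. Oshima, Fractional calculus of Weyl algebra and Fuchsian differential equations, MSJ Memoirs 28, 2012.

\bibitem{ST} L. Solomon, H. Terao, The double Coxeter arrangement, Comment. Math. Helv. 73 (1998), 237--258.

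\bibitem{Wil} T. Willwacher, The Deligne-Drinfeld conjecture after OpenAI, arXiv:2610.15592.

\end{thebibliography}

\end{document}
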